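\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.75cm,vmargin=2.75cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Dancer's type entire solutions from Helmholtz waves:\\ low dimensions and small exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct solutions of $-\Delta u=|u|^{p-1}u-u$ in $\R^{m+n}$ which are close to a bound state $\omega(x)$, $x\in\R^m$, and whose first order correction is given by arbitrary decaying solutions of Helmholtz equations in $\R^n$. For the ground state this is done for all $n\geq2$ and all subcritical $p>1$, and the exact decay rate $|y|^{-(n-1)/2}$ is obtained. This settles the case $n=2$, left open by Liu and Wei. For arbitrary bound states we cover $n\geq5$, $p\geq\frac{n+3}{n-1}$. The lower bound on $p$ is removed for a class that contains all radial bound states, and nondegenerate states are treated down to $n=3$.
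\end{abstract}

\section{Introduction}

This paper deals with solutions of
\begin{equation}\label{eq}
-\Delta u=|u|^{p-1}u-u\quad\text{in }\R^{m+n},\qquad 1<p<\frac{m+2}{(m-2)_+},
\end{equation}
which decay in $x\in\R^m$ but not in $y\in\R^n$. The simplest ones are the \emph{bound states}, that is, the nonzero decaying solutions $\omega(x)$ of the same equation in $\R^m$. Among them is the positive radial ground state $w$, which is unique \cite{Kwong}. Given $\omega$, let
\[
L=-\Delta_x+1-p|\omega|^{p-1},
\]
and let $Z_1,\dots,Z_l$ be orthonormal eigenfunctions spanning the nonpositive spectral subspace of $L$. We write $LZ_j=-\lambda_jZ_j$, with $\lambda_j>0$ for $j\leq k$ and $\lambda_j=0$ for $j>k$. For $\omega=w$ one has $k=1$, and the kernel is spanned by the derivatives of $w$; see \cite{CGNT}.

For $n=1$, Dancer \cite{Dancer} found a branch of solutions, periodic in $y$, that bifurcates from $w$ in the direction $Z_1(x)\cos(\sqrt{\lambda_1}y)$. Quasiperiodic analogues for other nonlinearities are constructed in \cite{PV}. Liu and Wei \cite{LW} replaced the cosine by solutions of
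\begin{equation}\label{helm}
\Delta u_j+\lambda_ju_j=0\quad\text{in }\R^n,\qquad j=1,\dots,k,
\end{equation}
of size $O(|y|^{-(n-1)/2})$. Their main theorem produces solutions $\omega+\e\sum Z_ju_j+o(\e)$ when $n\geq6$ and $p\geq\frac{n+2}{n-2}$. For the ground state they allow $n\geq5$, $p\geq\frac{n+3}{n-1}$. For radial $u_1$ they also allow $n\geq4$, $p>\frac{n+1}{n-1}$, and $n=3$ with integer $p$. They leave open the case $n=2$ and the decay rate of the nonradial solutions.

We call $\omega$ \emph{nondegenerate} if every element of $\ker L$ has the form $K\omega$, where $K$ is a Killing field of $\R^m$. Sign-changing examples are given in \cite{AMW}. We call $\omega$ \emph{regular} if $|\omega|+|\nabla\omega|\geq cw$ for some $c>0$. Every radial bound state is regular, because its zeros are simple and $|\omega|\asymp w$ at infinity.

\begin{theorem}\label{T1}
Let $\omega$ be a bound state, and assume one of the following:
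\begin{itemize}
\item[(a)] $n\geq5$ and $p\geq\frac{n+3}{n-1}$;
\item[(b)] $n\geq5$ and $\omega$ is regular;
\item[(c)] $n\geq3$, $\omega$ is nondegenerate, and either $p\geq2$ or $\omega$ is regular.
\end{itemize}
Let $u_1,\dots,u_k$ be any solutions of \eqref{helm} tending to zero at infinity. Then for small $|\e|$ there are solutions $u_\e$ of \eqref{eq} which converge uniformly to $\omega$ as $|y|\to\infty$ and satisfy
\begin{equation}\label{exp}
\sup_{\R^{m+n}}\ \frac1{w(x)}\Big|u_\e(x,y)-\omega(x)-\e\sum_{j=1}^kZ_j(x)u_j(y)\Big|=o(\e).
\end{equation}
\end{theorem}

Case (a) contains the main theorem of \cite{LW}. For the ground state we obtain the whole range.

\begin{theorem}\label{T2}
Let $\omega=w$ and $n\geq2$, and let $p$ be any exponent as in \eqref{eq}. Let $u_1\not\equiv0$ be any solution of \eqref{helm} tending to zero at infinity. Then for small $\e\neq0$ there are positive solutions $u_\e$ of \eqref{eq}, radial in $x$, which satisfy \eqref{exp} and
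\begin{equation}\label{rate}
|u_\e-w|\leq C_\e\,w(x)(1+|y|)^{-\frac{n-1}2},\qquad
\limsup_{|y|\to\infty}|y|^{\frac{n-1}2}\|u_\e(\cdot,y)-w\|_{L^\infty}>0.
\end{equation}
If $u_1$ contains only finitely many spherical harmonics, one can take $C_\e=C|\e|$.
\end{theorem}

\begin{remark}
The class of profiles cannot be enlarged. Suppose that $u_\e\to\omega$ as $|y|\to\infty$, and that $(u_\e-\omega)/(\e w)$ converges uniformly to $\psi/w$. Then $\psi$ is a decaying solution of $-\Delta_y\psi+L\psi=0$. Its coefficients along $\ker L$ are harmonic. The squared $L^2_x$ norm of its part orthogonal to all the $Z_j$ is subharmonic. Both therefore vanish, and $\psi=\sum_{j\leq k}Z_ju_j$ with $u_j$ as in the theorems. For $n=1$ this forces $\psi=0$, so the condition $n\geq2$ in Theorem \ref{T2} is necessary.
\end{remark}

\begin{remark}
We do not prove \eqref{exp} for every sign-changing $\omega$, every $n\geq2$ and every $p$. What remains open is $n=2$, degenerate states for $n=3,4$, and non-regular states with $p<\min\{2,\frac{n+3}{n-1}\}$. In the degenerate case there may be a true obstruction. The coefficient of a kernel element obeys an equation modelled on $-\Delta h=h^2+\e^2u_1^2$, and this model has no solution for $n\leq4$.
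\end{remark}

After projection onto $Z_j$, the problem becomes a Helmholtz equation with a quadratic nonlinearity. Small solutions of nonlinear Helmholtz equations were first constructed by Guti\'errez \cite{Gu}. For a nonlinearity of degree $d$, Mandel \cite{Mandel} requires $d>\frac{n^2+4n-1}{n^2-1}$. Gell-Redman, Hassell, Shapiro and Zhang \cite{GHSZ} use angular regularity and require $(d-1)(n-1)>4$. Neither covers $d=2$ when $n\leq4$. See also \cite{Ev} for high powers in the plane and \cite{MMP} for radial solutions.

The decomposition of the solution is taken from \cite{LW}, and for $n\geq5$ we follow the fixed point method of \cite{Gu,LW,Mandel}. In low dimensions we let angular derivatives grow slowly, and we recover the sharp decay from an energy identity along rays. A similar strategy is used for the Klein--Gordon equation in \cite{LS}. For $n=2$ the quadratic term is of long range. We remove it by a normal form in the spirit of Shatah \cite{Shatah}, except on a resonant set where the angular momentum is comparable to $|y|$. There we use analyticity in the angle, in a strip that shrinks as $|y|$ grows.

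Sections 2 and 3 contain the proof of Theorem \ref{T1}, and Section 4 that of Theorem \ref{T2}.

\section{Proof of Theorem \ref{T1} for $n\geq5$}

We begin with notation and three lemmas that hold for all $n\geq2$. We may assume $\e>0$. Put $f(t)=|t|^{p-1}t$, $\bar p=\min\{p,2\}$, $r=|y|$ and $\jy=\jr=1+r$. The letter $\Omega$ stands for any of the fields $y_a\partial_{y_b}-y_b\partial_{y_a}$, and $\Delta_S=\sum\Omega^2$ is the Laplacian of the sphere. We write $g_\ell$ for the component of $g$ in the spherical harmonics of degree $\ell$.

We use the standard facts that $w\asymp(1+|x|)^{-(m-1)/2}e^{-|x|}$, and that $\omega$, $Z_j$ and their derivatives up to order two are $O(w)$. Fix $\alpha\in(1,p)$ such that $Z_j=O(w^\alpha)$ for $j\leq k$.

For $u=\omega+v$, equation \eqref{eq} reads
\[
-\Delta_yv+Lv=N(v):=f(\omega+v)-f(\omega)-f'(\omega)v .
\]
Let $\mathcal N$ be the primitive of $N$ in $v$ with $\mathcal N(0)=0$, and set $V_u=w^{p-1}+w|u|^{p-2}$. If $v_i=wg_i$ and $|g_i|\leq1$, then
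\begin{align}
|N(v_1)-N(v_2)|&\leq Cw^p(|g_1|+|g_2|)^{\bar p-1}|g_1-g_2|,\label{N1}\\
|N(v_1)-N(v_2)|&\leq CV_\omega(|g_1|+|g_2|)|v_1-v_2|.\label{N2}
\end{align}
For $p<2$ these follow from $|f'(a+t)-f'(a)|\leq C\min\{|t|^{p-1},|a|^{p-2}|t|\}$.

A \emph{finite wave} is a smooth solution of \eqref{helm} containing finitely many spherical harmonics. By the asymptotics of Bessel functions, all its derivatives $\partial^a\Omega^bu_j$ are $O(\jy^{-(n-1)/2})$.

\begin{lemma}\label{dense}
It suffices to prove both theorems for finite waves.
\end{lemma}

\begin{proof}
The group $SO(n)$ acts continuously on $C_0(\R^n)$. Average $u_j$ against an approximate identity made of polynomials on $SO(n)$. This gives finite waves $u_j^{(i)}\to u_j$ uniformly. Choose $\e_i\downarrow0$ so that, for $\e\leq\e_i$, the solution built from $(u_j^{(i)})$ exists and its error in \eqref{exp} is at most $\e/i$. Use this solution for $\e_{i+1}<\e\leq\e_i$.
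\end{proof}

From now on the $u_j$ are finite waves, and $u_j=0$ for $j>k$.

\begin{lemma}\label{form}
Suppose that $p\geq2$ or that $\omega$ is regular. If $u\in C^1(\R^m)$ and $|u-\omega|+|\nabla(u-\omega)|\leq cw$ with $c$ small, then $\int V_u\phi^2\,dx\leq C\|\phi\|_{H^1}^2$. In particular $\int wV_\omega\,dx<\infty$.
\end{lemma}

\begin{proof}
For $p\geq2$ the function $V_u$ is bounded. Otherwise tile $\R^m$ by cubes of a small fixed size. On each cube either $|u|\geq c'w$, or $|\partial_iu|\geq c'w$ for some $i$. In the second case, on every segment of the cube parallel to $e_i$ we have $\int|u|^{p-2}\leq Cw^{p-2}$, because $p>1$. On the same segment $\sup\phi^2\leq C\int(\phi^2+(\partial_i\phi)^2)$. Integrate in the other variables and sum over the cubes. For the last assertion take $\phi=w^{1/2}$.
\end{proof}

Let $\Pi$ be the projection of $L^2(\R^m)$ onto the orthogonal complement of $Z_1,\dots,Z_l$. To a source $\xi(x,y)$ we associate
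\begin{equation}\label{FPhi}
F_j=\int_{\R^m}\xi Z_j\,dx,\qquad \Phi=\int_0^\infty e^{t\Delta_y}e^{-tL}\Pi\xi\,dt .
\end{equation}
If $-\Delta h_j-\lambda_jh_j=F_j$ for all $j$, then $v=\sum_{j\leq l}Z_jh_j+\Phi$ solves $-\Delta_yv+Lv=\xi$. We put $\Psi=\Phi+\sum_{j>k}Z_jh_j$.

In the next lemma $Y$ is a Banach space of functions on $\R^n$ whose norm is a supremum of integrals against test functions. The space $w^\beta Y$ has the norm $\sup_xw(x)^{-\beta}\|\xi(x,\cdot)\|_Y$.

\begin{lemma}\label{ell}
Suppose that $e^{t\Delta}$ is bounded on $Y$ uniformly in $t$. Then
\[
\sup_x\|\Phi(x,\cdot)\|_Y\leq C\|\xi\|_{w^\alpha Y},\qquad
\|\Psi\|_{wY}\leq C\Big(\|\xi\|_{w^\alpha Y}+\sum_{j>k}\|h_j\|_Y\Big).
\]
If also $\|\nabla e^{t\Delta}\|_{Y\to Y}\leq Ct^{-1/2}$, the second estimate holds for $\nabla_y\Psi$ as well.
\end{lemma}

\begin{proof}
The operator $L$ has a bounded potential and is strictly positive on the range of $\Pi$. Hence $\|e^{-tL}\Pi g\|_{L^\infty}\leq Ce^{-ct}\|g\|_{L^2\cap L^\infty}$. Pairing \eqref{FPhi} with a test function of $y$ gives the first estimate. It also bounds $\Psi$ in $w^0Y$. Next,
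\[
\Psi=\int_0^\infty e^{t\Delta_y}e^{t(\Delta_x-1)}\Big(f'(\omega)\Psi+\xi-\sum_{j\leq k}Z_jF_j\Big)dt,
\]
and $(1-\Delta_x)^{-1}w^\beta\leq C_\beta w^{\min\{\beta,1\}}$ for $0\leq\beta\neq1$. So a bound in $w^\beta Y$ improves to a bound in $w^{\min\{\beta+p-1,1\}}Y$, provided $\beta+p-1\neq1$. Decreasing $\beta$ slightly when necessary, we reach $wY$ in finitely many steps. For the gradient, the extra factor $t^{-1/2}$ is harmless, since $e^{t\Delta_x}w\leq Cw$ for $t\leq1$.
\end{proof}

The lemma applies to $L^{q,\infty}\cap L^\infty$ for $1<q<\infty$. It also applies to $\jy^{-\beta}L^\infty$ for $0\leq\beta<n$, because the maximal function of $\jy^{-\beta}$ is $O(\jy^{-\beta})$.

\begin{proof}[Proof of Theorem \ref{T1} for $n\geq5$]
In these dimensions (c) implies (a) or (b). Let
\[
q=\frac{2n}{n-1},\qquad q_0=\frac{2n}{n+3}>1,\qquad \nu=\frac q{q_0}=\frac{n+3}{n-1}\leq2,
\]
and put $Y=L^{q,\infty}\cap L^\infty$, $Y_0=L^{q_0,\infty}\cap L^\infty$. Let $G_j$ be the real part of the outgoing resolvent of $-\Delta-\lambda_j$ for $j\leq k$, and the Newtonian potential for $j>k$.

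We claim that $G_j:Y_0\to Y$ is bounded. Its kernel lies in $L^1+L^{q,\infty}$, and $Y_0\subset L^\infty\cap L^{q',1}$. This gives the $L^\infty$ bound. For $j>k$, the $L^{q,\infty}$ bound is the Hardy--Littlewood--Sobolev inequality. For $j\leq k$ we use the estimate of Guti\'errez \cite[Theorem 6]{Gu}; see also \cite{KL}. It says that the resolvent maps $L^{q_1,1}$ to $L^{q,\infty}$, where $1/q_1=\frac{n^2+4n-1}{2n(n+1)}$. Since $q_0<q_1$, we have $Y_0\subset L^{q_1,1}$. The claim follows.

Given $v$, take $\xi=N(v)$ and set $T(v)=\sum_jZ_j(\e u_j+G_jF_j)+\Phi$. Let $v_1,v_2$ have norm at most $a\leq1$ in $wY$. By \eqref{N1} and H\"older's inequality in weak spaces,
\[
\|N(v_1)-N(v_2)\|_{w^\alpha Y}+\sum_j\|F_j(v_1)-F_j(v_2)\|_{Y_0}\leq Ca^{\bar p-1}\|v_1-v_2\|_{wY}.
\]
For the second term we use $\bar p\geq\nu$ in case (a). In case (b) we use \eqref{N2}, $\nu\leq2$ and $\int wV_\omega<\infty$.

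Finite waves belong to $Y$. By Lemma \ref{ell}, $T$ is therefore a contraction on a ball of radius $C\e$ in $wY$. Its fixed point satisfies $\|v-\e\sum Z_ju_j\|_{wY}\leq C\e^{\bar p}$. Finally, $v$ is a classical solution with bounded gradient, $|v|\leq Cw$, and $v(x,\cdot)\in L^{q,\infty}$ for every $x$. Hence $v\to0$ uniformly as $|y|\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{T1} for $n=3,4$}

We first need a right inverse of the Helmholtz operator that respects rotations. If $U''-2\mu U'+QU=b$ on $(0,\infty)$, then for any weight $\varpi$,
\begin{equation}\label{id}
\big(\varpi(U'^2+QU^2)\big)'=2\varpi bU'+(\varpi'+4\varpi\mu)U'^2+(\varpi Q)'U^2 .
\end{equation}
This is the usual route to one-dimensional Carleman estimates; see for instance \cite{Datchev}. Write $|g|_s=\|\jy^sg\|_{L^2(\R^n)}$. The next estimate is of Agmon's type \cite{Agmon}.

\begin{lemma}\label{agmon}
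Let $n\geq3$, $\lambda>0$ and $0<\delta\leq\frac12$. Then $|\varphi|_{\delta-1/2}\leq C|(\Delta+\lambda)\varphi|_{\delta+1/2}$ for $\varphi\in C_c^\infty(\R^n)$.
\end{lemma}

\begin{proof}
Let $\phi(r)$ be the coefficient of a harmonic of degree $\ell$, and $U=r^{(n-1)/2}\phi$. Apply \eqref{id} with $\mu=0$, $\varpi=r^{2\delta}$ and $Q=\lambda-\kappa r^{-2}$, where $\kappa=\ell(\ell+n-2)+\frac{(n-1)(n-3)}4\geq0$. The boundary terms vanish, and $(\varpi Q)'\geq2\delta\lambda r^{2\delta-1}$. Thus $\int r^{2\delta-1}(U'^2+U^2)\,dr\leq C\int r^{2\delta+1}b^2\,dr$. Sum over the harmonics.
\end{proof}

In the rest of this section we assume (c) and $n\in\{3,4\}$, and we put
\[
\delta=\frac{\bar p-1}{10},\qquad s=-\frac12-\delta .
\]
For $j\leq k$, Lemma \ref{agmon} and the Hahn--Banach theorem give a solution of $-\Delta h-\lambda_jh=F$ with $|h|_s\leq C|F|_{s+1}$. Let $G_jF$ be the solution of least norm. The operator $G_j$ is linear and commutes with rotations. For $j>k$, $G_j$ is again the Newtonian potential. We put $\mathcal G\xi=\sum_{j\leq l}Z_jG_jF_j+\Phi$.

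For $R\geq1$ let $\zeta(y)=\zeta_0(|y|/R)$. Here $\zeta_0$ is a fixed cutoff, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. We consider the truncated problem
\begin{equation}\label{trunc}
v=\e\sum_jZ_ju_j+\mathcal G(\zeta N(v)).
\end{equation}

\begin{definition}
The space $E$ consists of the $C^1$ functions on $\R^m\times\overline B_{2R}$ with finite norm $\|v\|_E=\sup\jy(|v|+|\nabla_{x,y}v|)/w$. For a function $g(y)$ with values in a Hilbert space $H$, we set
\[
\|g\|_{s,H}=\|\jy^s(1-\Delta_S)g\|_{L^2(\R^n;H)},
\]
and we omit $H$ when $H=\R$.
\end{definition}

The last norm is equivalent to the sum of the weighted $L^2$ norms of $g$ and the $\Omega^2g$. It controls all angular derivatives of order at most two. A solution of \eqref{trunc} in $E$ extends to $\R^{m+n}$ by the same formula.

\begin{lemma}\label{apriori}
There is $C_0$ with the following property. For every $M$ there is $\e_0>0$ such that, if $\e\leq\e_0$, $R\geq1$ and $v$ solves \eqref{trunc} with $\|v\|_E\leq M\e$, then
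\[
|v|+|\nabla v|\leq C_0\e w\jy^{-1}\quad\text{in }\R^{m+n}.
\]
Moreover $|v-\e\sum Z_ju_j|\leq C(M,\rho)\e^{\bar p}w$ for $|y|\leq\rho$.
\end{lemma}

\begin{proof}
Constants $C$ may depend on $M$, but not on $\e$ or $R$. Constants $C_0$ do not depend on $M$ either. Let $u=\omega+v$, $\xi=\zeta N(v)$, $h_j=\e u_j+G_jF_j$ and $\eta=\e\jy^{-1}$. By \eqref{N1}, \eqref{N2} and Lemmas \ref{form} and \ref{ell},
\[
|\xi|\leq C\eta^{\bar p}w^p,\qquad |F_j|\leq C\eta^2,\qquad |\Phi|\leq C\eta^{\bar p}.
\]

\emph{Step 1: the kernel.} Let $j>k$ and $Z_j=K\omega$. The energy in $\R^m$ is invariant under the flow of $K$, so $\int Ku\,(Lv-N(v))\,dx=0$ for each $y$. Since $LK\omega=0$, this gives $\int Z_jN(v)=\int Kv\,(Lv-N(v))$. Now $Lv-N(v)=\Delta_yv-(1-\zeta)N(v)$, and $\int K\partial_{y_i}v\,\partial_{y_i}v\,dx=0$. Therefore $F_j=\dv\mathcal J+e$, where
\[
\mathcal J=\zeta\int Kv\,\nabla_yv\,dx,\qquad
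e=-\nabla\zeta\cdot\int Kv\,\nabla_yv\,dx-\zeta(1-\zeta)\int Kv\,N(v)\,dx .
\]
We have $|\mathcal J|\leq C\eta^2$ and $|e|\leq C\e^2R^{-3}\mathbf 1_{\{R\leq r\leq2R\}}$. Convolution with the Newtonian kernel, followed by the gradient estimate on balls of radius $\jy^{1/2}/2$, gives
\begin{equation}\label{zero}
|h_j|\leq C\e^2\jy^{-1},\qquad|\nabla h_j|\leq C\e^2\jy^{-3/2}\qquad(j>k).
\end{equation}
By Lemma \ref{ell}, $|\Psi|\leq C\e^{\bar p}w\jy^{-1}$.

\emph{Step 2: two angular derivatives.} Let $A$ be $\|v\|_{s,L^2}+\|\nabla_{x,y}v\|_{s,L^2}$, with the integrals restricted to $|y|\leq2R$. It is finite by elliptic regularity, since $\xi\in C^1$. We have
\[
\Omega^2N(v)=(f'(u)-f'(\omega))\Omega^2v+f''(u)(\Omega v)^2 .
\]
For $p<2$ this is justified by smoothing $f$, because $\nabla_xu\neq0$ where $u=0$.

Let $\mathcal M$ be the maximal function along the orbits of $\Omega$. Taylor's formula gives $|\Omega v|\leq C\eta w/t+Ct\,\mathcal M\Omega^2v$ for all $t>0$. Hence $(\Omega v)^2\leq C\eta w\,\mathcal M\Omega^2v$, a pointwise interpolation inequality as in \cite{MS}. Consequently
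\[
|\xi|+|\Omega^2\xi|\leq C\eta(V_\omega+V_u)(|v|+\mathcal M\Omega^2v)\,\mathbf 1_{\{r\leq2R\}}.
\]
Since $|\nabla_x\mathcal Mg|\leq\mathcal M|\nabla_xg|$, the operator $\mathcal M$ is bounded on $L^2(S^{n-1};H^1(\R^m))$. Lemma \ref{form} now yields
\[
\|\xi\|_{s+1,H^{-1}}\leq C\e A .
\]
It follows that $\|h_j-\e u_j\|_s\leq C\|F_j\|_{s+1}\leq C\e A$ for $j\leq k$. Also $\|\Phi\|_{s,L^2}\leq C\e A$. Indeed, $\|e^{-tL}\Pi\|_{H^{-1}\to L^2}\leq Ct^{-1/2}e^{-ct}$, and $\jy^{2s}$ is an $A_2$ weight.

Let $j>k$. Since $-n/2<s$ and $s+2<n/2$, the Stein--Weiss inequality \cite{SW} and the weighted Calder\'on--Zygmund inequality give
\[
\sum_{i=0}^1\|r^{s+i}\nabla^iG_j\dv\mathcal J\|_{L^2}\leq C|\mathcal J|_{s+1},\qquad
\sum_{i=0}^2\|r^{s+i}\nabla^iG_je\|_{L^2}\leq C|e|_{s+2}.
\]
Apply the first estimate also to the Lie derivative $\Omega\mathcal J$, and use $|\Omega g|\leq r|\nabla g|$. We obtain
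\[
\|h_j\|_s\leq C\Big(|\mathcal J|_{s+1}+\sum|\Omega\mathcal J|_{s+1}+|e|_{s+2}\Big)\leq C\e A .
\]
In the last step, each term contains one copy of $v$ estimated by $A$, and the other copies are estimated pointwise. In particular $\int|Kv\,N(v)|\,dx\leq C\eta^2\|v\|_{H^1_x}$ by Lemma \ref{form}.

Finally, Caccioppoli's inequality gives $\|\nabla_{x,y}v\|_{s,L^2}\leq C(\|v\|_{s,L^2}+\|\xi\|_{s,H^{-1}})$. Thus $A\leq C\e+C\e A$, and so $A\leq C\e$. Hence, for $j\leq k$,
\begin{equation}\label{top}
\|h_j-\e u_j\|_s+\|\nabla(h_j-\e u_j)\|_s+\|F_j\|_{s+1}\leq C\e^2 .
\end{equation}
By local estimates, $h_j-\e u_j=O(\e^2)$ in $C^1(B_\rho)$ for each fixed $\rho$. This proves the last assertion of the lemma.

\emph{Step 3: estimates on spheres.} Suppose that $-\Delta h-\lambda_jh=F$, $j\leq k$, and $\|h\|_s+\|\nabla h\|_s+\|F\|_{s+1}\leq a$. Let $U=r^{(n-1)/2}h$. We claim that for $r$ large and $c$ small, with norms taken in $L^2(S^{n-1})$,
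\begin{equation}\label{sph}
\sum_{\ell\leq cr}(1+\ell)^4(\|U_\ell\|^2+\|U_\ell'\|^2)\leq Ca^2r^{2\delta},\qquad
\sum_\ell(1+\ell)^4\|U_\ell\|^2\leq Ca^2r^{1+2\delta}.
\end{equation}
The second bound is Sobolev's inequality on $[r,r+1]$. For the first, the coefficient $Q$ from Lemma \ref{agmon} satisfies $Q\asymp1$ and $|Q'|\leq C/r$ on $[r,2r]$. So $E_\ell=\|U_\ell'\|^2+Q\|U_\ell\|^2$ obeys
\[
E_\ell(r)\leq C\int_r^{2r}(t^{-1}E_\ell+t^n\|F_\ell\|^2)\,dt,
\]
and we sum over $\ell$.

Recall that $\sup|U_\ell|\leq C(1+\ell)^{(n-2)/2}\|U_\ell\|$. For $n=4$, \eqref{sph} therefore gives $|U|\leq Car^\delta$. Applied to $h_j-\e u_j$, this shows $|h_j|\leq C_0\e\jy^{-1}$.

\emph{Step 4: the case $n=3$.} Let $U=(rh_1,\dots,rh_k)$ and $h^0=(h_{k+1},\dots,h_l)$. Let $\rho$ be large, and let $S_\rho$ be the projection onto the degrees $\ell\leq\rho^{1/2}$. On $\rho\leq r\leq2\rho$ put $W=S_\rho U$. By \eqref{top}, \eqref{sph} and the Cauchy--Schwarz inequality,
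\[
|U-W|\leq C\e\rho^{\delta-1/2},\qquad|W|+|W'|\leq C\e\rho^\delta,\qquad|\Delta_SW|\leq C\e\rho^{\delta+1/2},
\]
\[
\int_\rho^{2\rho}\sup_{S^2}|r(1-S_\rho)F_j|\,dr\leq C\e^2\rho^{\delta-1/2}.
\]
On the support of $\zeta$ we have $|U|+|W|\leq C\e$.

For $a\in\R^l$ set $\mathcal V(a)=\int\mathcal N(\sum a_jZ_j)\,dx$. By \eqref{N2}, $\mathcal V=O(|a|^3)$ and $\nabla\mathcal V=O(|a|^2)$. By \eqref{N2} and the bound on $\Phi$,
\[
F_j=\zeta\,\partial_j\mathcal V(W/r,h^0)+O(\e^2\rho^{-1-\bar p}+\e^2\rho^{\delta-5/2}).
\]
Therefore
\[
W_j''+\lambda_jW_j+r\zeta\,\partial_j\mathcal V(W/r,h^0)=e_j,\qquad\int_\rho^{2\rho}\sup_{S^2}|e_j|\,dr\leq C\e\rho^{-4\delta}.
\]
Along each ray consider
\[
\mathcal E=\frac12\sum_{j\leq k}(W_j'^2+\lambda_jW_j^2)+r^2\zeta\,\mathcal V(W/r,h^0).
\]
By \eqref{zero}, $\mathcal E'=\sum W_j'e_j+O(\e^3r^{-3/2})$. So $\mathcal E$ varies by at most $C\e^2\rho^{-3\delta}$ on $[\rho,2\rho]$. Replacing $S_\rho$ by $S_{2\rho}$ at $r=2\rho$ changes $W$ and $W'$ by $O(\e\rho^{\delta-1/2})$, by \eqref{sph}. Hence it changes $\mathcal E$ by at most $C\e^2\rho^{-3\delta}$.

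Choose $\rho_0=\rho_0(M)$ so that the sum of these changes over $\rho=2^i\rho_0$, $i\geq0$, is at most $\e^2$. We also require $|U-W|\leq\e$ for $\rho\geq\rho_0$, and $S_{\rho_0}u_j=u_j$. On $B_{2\rho_0}$ we have $h_j=\e u_j+O(\e^2)$ in $C^1$. So, for small $\e$, $\mathcal E\leq C_0\e^2$ at $r=\rho_0$, and hence for all $r\geq\rho_0$. Again we get $|h_j|\leq C_0\e\jy^{-1}$.

Together with the bound on $\Psi$, Steps 3 and 4 give $|v|\leq C_0\e w\jy^{-1}$ for small $\e$. The gradient bound follows from local elliptic estimates, since $|\xi|\leq C_0|v|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1} for $n=3,4$]
Fix $M$ larger than $C_0$ and than $\|\sum Z_ju_j\|_E$, for all $R$. On the ball $\|g\|_E\leq M$ consider
\[
T_\e(g)=\sum Z_ju_j+\e^{-1}\mathcal G(\zeta N(\e g)),\qquad T_0(g)=\sum Z_ju_j .
\]
By \eqref{N1}, $\alpha<p$ and the Arzel\`a--Ascoli theorem, the map $(\e,g)\mapsto\e^{-1}\zeta N(\e g)$ is continuous and compact into $w^\alpha L^\infty$. It vanishes in the limit $\e\to0$. By Lemma \ref{ell} and local estimates, $\mathcal G$ maps sources in $w^\alpha L^\infty$ supported in $\{r\leq2R\}$ boundedly into $E$. So $T_\e$, $0\leq\e\leq\e_0$, is a compact homotopy. By Lemma \ref{apriori} it has no fixed point with $\|g\|_E=M$. The Leray--Schauder degree of $I-T_\e$ is therefore $1$, and \eqref{trunc} has a solution for every $R$.

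Let $R\to\infty$ along a subsequence. The limit solves \eqref{eq} and satisfies the bounds of Lemma \ref{apriori}. The supremum in \eqref{exp} is then at most $C(\rho)\e^{\bar p}+C\e/\rho$ for every $\rho$, which is $o(\e)$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

Now $\omega=w$, $Z=Z_1$, $\lambda=\lambda_1$ and $P=\Delta_y+\lambda$. All functions are radial in $x$. Thus $F_j=0$ for $j>1$; we take $h_j=0$ for these $j$, so that $\Psi=\Phi$. For every $p$ the nonlinearity is analytic relative to $w$:
\begin{equation}\label{series}
N(wg)=w^p\sum_{i\geq2}\binom pi g^i,\qquad|g|<1 .
\end{equation}

\begin{definition}
Let $\sigma(r)=\frac1{20}\jr^{-1/4}$ if $n=2$, and $\sigma=0$ if $n\geq3$. Let $\Theta_\ell(r)=(1+\ell)^{10n}e^{\ell\sigma(r)}$. We set
\[
[g](r)^2=\sum_\ell\Theta_\ell(r)^2\|g_\ell(r\,\cdot)\|_{L^2(S^{n-1})}^2,\qquad
\|g\|_{(s)}^2=\int_0^\infty\jr^{2s}[g](r)^2r^{n-1}dr .
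\]
The norm $\|\cdot\|_{(s)}^*$ is defined in the same way with $\Theta_\ell^{-1}$ in place of $\Theta_\ell$. For $n\geq3$, $[g]_\infty(r)$ is the supremum of $|g|$ on the sphere of radius $r$. For $n=2$, it is the supremum of the modulus of the holomorphic extension of $g(r,\theta)$ to the strip $|\operatorname{Im}\theta|<\sigma(r)$.
\end{definition}

We have $|\int g\varphi|\leq\|g\|_{(s)}\|\varphi\|^*_{(-s)}$. For $n=2$, $[g]$ is equivalent to the $H^{20}$ norm on the two boundary lines of the strip. So in all dimensions Moser's product inequality gives
\begin{equation}\label{tame}
[g\tilde g]\leq C([g]_\infty[\tilde g]+[\tilde g]_\infty[g]),\qquad[g^i]\leq(C[g]_\infty)^{i-1}[g].
\end{equation}
Differentiation in $y_a$ and multiplication by $y_a/r$ shift the degree by $\pm1$. Hence
\[
[\nabla g]^2\asymp\sum_\ell\Theta_\ell^2\|\nabla g_\ell\|^2_{L^2(S^{n-1})},
\]
and the same holds for the dual norms. In particular $[\partial_rg]+[r^{-1}\Omega g]\leq C[\nabla g]$.

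\begin{lemma}\label{norms}
\textup{(i)} The space with norm $\|\cdot\|_{(-1/2)}$ satisfies both hypotheses of Lemma \ref{ell}.

\textup{(ii)} $\|\nabla h\|_{(-1)}+\|\nabla^2h\|_{(-1)}\leq C(\|h\|_{(-1)}+\|\Delta h\|_{(-1)})$.

\textup{(iii)} Suppose that $\|g\|_{(-1)}+\|\nabla g\|_{(-1)}\leq a$, and that $|g|\leq a\jy^{-\beta}$ in $B_\rho$, where $0\leq\beta\leq n-1$. Then
\[
[g]_\infty\leq Ca\jr^{-\beta}\quad(r\leq\rho),\qquad
[\Omega g]_\infty+[\Omega^2g]_\infty\leq Car^{1/4-\beta}\quad(1\leq r\leq\rho).
\]
\end{lemma}

\begin{proof}
(i) We argue degree by degree. If $n\geq3$ or $\ell=0$, then $\Theta_\ell$ is constant. Both $e^{t\Delta}g$ and $t^{1/2}\nabla e^{t\Delta}g$ are dominated by the maximal function, and $\jy^{-1}$ is an $A_2$ weight.

Let $n=2$ and $\ell\geq1$. The weight $\varrho=\jr^{-1/2}\Theta_\ell$ satisfies $|\varrho'|\leq\frac{3\ell}{4r}\varrho$. So for $g$ of degree $\ell$,
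\[
\Big|\int\nabla g\cdot\nabla(\varrho^2\bar g)-\int\varrho^2|\nabla g|^2\Big|\leq\frac34\int\varrho^2|\nabla g|^2 .
\]
Thus $-\Delta$ is sectorial in $L^2(\varrho^2dy)$, uniformly in $\ell$. It generates an analytic contraction semigroup with $\|\Delta e^{t\Delta}\|\leq C/t$. The same inequality then gives $\|\nabla e^{t\Delta}\|\leq Ct^{-1/2}$.

(ii) The weight $\varrho=\jr^{-1}\Theta_\ell$ satisfies $|\varrho'|\leq(1+\frac\ell{80r})\varrho$. Test an equation $\Delta g=b_0+\dv b_1$ with $\varrho^2g_\ell$ and sum over $\ell$. This gives $\|\nabla g\|_{(-1)}\leq C(\|g\|_{(-1)}+\|b_0\|_{(-1)}+\|b_1\|_{(-1)})$. Apply it to $g=h$, and then to $g=\partial_ah$.

(iii) For $n\geq3$ we only need to consider $r\geq1$. Apply Sobolev's inequality on $[r,r+1]$ to each $\Theta_\ell g_\ell$, using $|\Theta_\ell'|\leq\ell\Theta_\ell/r$. This gives $[g-g_0](r)\leq Ca\jr$. When $n=2$ and $r\leq1$ the same bound holds, because $\|g_\ell\|\leq r\|\nabla g_\ell\|$ for $\ell\geq1$ supplies the factor $r$ of the area element.

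Let $\Lambda=\jr^{1/8}$, and split $g=g^{\rm lo}+g^{\rm hi}$ into the degrees $\ell\leq\Lambda$ and $\ell>\Lambda$. For $i\leq2$,
\[
[\Omega^ig^{\rm hi}]_\infty\leq C\Lambda^{2+\frac{n-1}2-10n}[g-g_0]\leq Ca\jr^{1-n}.
\]
Hence $|g^{\rm lo}|\leq Ca\jr^{-\beta}$ on the real sphere. On each orbit of $\Omega$, $g^{\rm lo}$ is a trigonometric polynomial of degree at most $\Lambda$. Bernstein's inequalities give $[\Omega^ig^{\rm lo}]_\infty\leq Ca\Lambda^ie^{\sigma\Lambda}\jr^{-\beta}$, and $\sigma\Lambda\leq1$.
\end{proof}

A \emph{test function} will now mean an element of $C_c^\infty(\R^n)$ with finitely many harmonics. Fix a smooth function $\chi$ with $0\leq\chi\leq1$, supported in $[\frac58,\frac78]$ and equal to $1$ near $\frac34$. Put $\chi_\ell(r)=\chi(\ell^2/(\lambda r^2))$. The second estimate below is the gain that comes from the shrinking strip.

\begin{lemma}\label{carl}
Every test function satisfies $\|\varphi\|_{(0)}^*\leq C\|P\varphi\|_{(1)}^*$. If $n=2$, then also
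\[
\|\nabla\varphi\|_{(0)}^*+\Big\|\sum_\ell\chi_\ell\varphi_\ell\Big\|_{(1/2)}^*\leq C\|P\varphi\|_{(1)}^* .
\]
\end{lemma}

\begin{proof}
For $n\geq3$ apply Lemma \ref{agmon} with $\delta=\frac12$ to each $\varphi_\ell$. Let $n=2$. For $\ell=0$ we have $\chi_0=0$, and the estimates follow from
\[
\int P\varphi\,(2y\cdot\nabla\varphi+\varphi)=-\int(|\nabla\varphi|^2+\lambda\varphi^2).
\]

Let $\phi(r)$ be the coefficient of a harmonic of degree $\ell\geq1$, and put $U=r^{1/2}e^{-\ell\sigma}\phi$. Let $b$ be obtained from $P\varphi$ in the same way. Then $U''-2\mu U'+QU=b$, where
\[
\mu=-\ell\sigma'=\frac\ell{80}\jr^{-5/4},\qquad Q=\lambda-\frac{\ell^2-1/4}{r^2}+\mu^2-\mu' .
\]
We use \eqref{id} with $\varpi=r(1+\ell\jr^{-1/4})$. Then $\beta:=r\varpi'/\varpi\in[\frac34,1]$. Since $\mu^2-\mu'\geq0$ and $r|(\mu^2-\mu')'|\leq\ell^2/(20r^2)$,
\[
(\varpi Q)'=\frac\varpi r(\beta Q+rQ')\geq\frac\varpi r\Big(\frac{3\lambda}4+\frac{\ell^2}{2r^2}\Big).
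\]
Also $\varpi/(r^{-1}+\mu)\leq C\jr^2$. The boundary term at $r=0$ vanishes because $U=O(r^{3/2})$. Integrating \eqref{id} and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{C}
\int_0^\infty\varpi\Big(\frac1r+\mu\Big)U'^2+\frac\varpi r\Big(1+\frac{\ell^2}{r^2}\Big)U^2\,dr\leq C\int_0^\infty\jr^2b^2\,dr .
\end{equation}
As $\varpi\geq r$ and $\mu\leq\ell/r$, this bounds $\|\varphi\|^*_{(0)}$ and $\|\nabla\varphi\|^*_{(0)}$.

On the interval $I=\{\frac12\leq\ell^2/(\lambda r^2)\leq\frac{15}{16}\}$ we have $\jr\asymp\ell$, $Q\geq\lambda/16$, $\mu\leq C$ and $\varpi\mu\geq c\ell^{3/2}$. Multiply the equation for $U$ by $\tilde\chi^2U$, where $\tilde\chi$ is supported in $I$, equals $1$ on the support of $\chi_\ell$, and has $|\tilde\chi'|\leq C$. This gives $\int\chi_\ell^2U^2\leq C\int_I(U'^2+b^2)$. Multiplying by $\ell$ and using \eqref{C}, we obtain the remaining estimate.
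\end{proof}

If $-PH=F$ has a solution with $\|H\|_{(-1)}<\infty$, let $GF$ be the one of least norm. It is characterized by being orthogonal to the kernel of $P$, so $G$ is linear. By the Hahn--Banach theorem,
\begin{equation}\label{HB}
\Big|\int F\varphi\Big|\leq A\|P\varphi\|_{(1)}^*\ \text{ for all test functions}\quad\Longrightarrow\quad\|GF\|_{(-1)}\leq A .
\end{equation}
In particular $\|GF\|_{(-1)}\leq C\|F\|_{(0)}$. For $n=2$ this does not apply to the quadratic term, which decays too slowly by a factor $r^{1/2}$. The next lemma replaces it. The cutoffs $\zeta_0$ and $\zeta$ are those of Section 3.

\begin{lemma}\label{quad}
Let $n=2$. Suppose that $\|h\|_{(-1)}+\|Ph\|_{(-1/2)}\leq a$, that $[Ph]_\infty\leq a\jr^{-1}$, and that $|h|+|\nabla h|\leq a\jy^{-1/2}$ in $B_{3R}$. Then $\|G(\zeta h^2)\|_{(-1)}\leq Ca^2$, with $C$ independent of $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{norms}, $\nabla h$ and $\nabla^2h$ are bounded by $Ca$ in $\|\cdot\|_{(-1)}$. Moreover, for $r\leq2R$,
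\begin{equation}\label{low}
[h]_\infty+[\nabla h]_\infty\leq Ca\jr^{-1/2},\qquad[r^{-1}h_\theta]_\infty+[r^{-1}\partial_\theta\nabla h]_\infty\leq Car^{-5/4}\quad(r\geq1).
\end{equation}
Put $\mathcal B=\lambda h^2+2|\nabla h|^2$. A direct computation gives
\[
P\mathcal B=4|\nabla^2h|^2-\lambda^2h^2+2\lambda hPh+4\nabla h\cdot\nabla Ph .
\]
Let $d=r^{-1}h_r+r^{-2}h_{\theta\theta}=e_\theta\cdot r^{-1}\partial_\theta\nabla h$. In the polar frame the diagonal entries of $\nabla^2h$ are $\Delta h-d$ and $d$. Therefore
\[
|\nabla^2h|^2=(\Delta h)^2-2d\,\Delta h+2|r^{-1}\partial_\theta\nabla h|^2 .
\]
Substitute $\Delta h=Ph-\lambda h$ and $2hh_{\theta\theta}=(h^2)_{\theta\theta}-2h_\theta^2$. We arrive at the identity
\begin{equation}\label{nf}
(3\lambda^2+4\lambda r^{-2}\partial_\theta^2)h^2=P\mathcal B-4\dv\big((Ph)\nabla h\big)-D,
\end{equation}
where
\[
D=8\lambda\big(r^{-1}hh_r-r^{-2}h_\theta^2\big)+8|r^{-1}\partial_\theta\nabla h|^2-(2\lambda h+8d)Ph .
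\]
By \eqref{tame} and \eqref{low}, for $1\leq r\leq2R$,
\[
[D]+[(Ph)\nabla h]\leq Car^{-1}([h]+[\nabla h]+[\nabla^2h])+Car^{-1/2}[Ph].
\]
So, with the norms restricted to $r\leq2R$, and the last two also to $r\geq1$,
\begin{equation}\label{four}
\|h^2\|_{(-1/2)}+\|\mathcal B\|_{(-1)}+\|D\|_{(0)}+\|(Ph)\nabla h\|_{(0)}\leq Ca^2 .
\end{equation}

On the degree $\ell$, the operator on the left of \eqref{nf} is multiplication by $3\lambda^2-4\lambda\ell^2r^{-2}$. This vanishes only where $\chi_\ell=1$. Given a test function $\varphi$, define
\[
\tilde\varphi=\sum_\ell\zeta\big(\zeta_0+(1-\zeta_0)\chi_\ell\big)\varphi_\ell,\qquad
\psi=\sum_\ell\gamma_\ell\varphi_\ell,\qquad
\gamma_\ell=\frac{\zeta(1-\zeta_0)(1-\chi_\ell)}{3\lambda^2-4\lambda\ell^2r^{-2}} .
\]
Then $\zeta\varphi=\tilde\varphi+(3\lambda^2+4\lambda r^{-2}\partial_\theta^2)\psi$. The functions $\gamma_\ell$ are supported in $[1,2R]$. They satisfy $|\partial_r^i\gamma_\ell|\leq Cr^{-i}$ for $i\leq2$, uniformly in $\ell$ and $R$. Since $P\psi_\ell=\gamma_\ell P\varphi_\ell+2\gamma_\ell'\partial_r\varphi_\ell+(\Delta\gamma_\ell)\varphi_\ell$, Lemma \ref{carl} gives
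\[
\|\tilde\varphi\|^*_{(1/2)}+\|P\psi\|^*_{(1)}+\|\psi\|^*_{(0)}+\|\nabla\psi\|^*_{(0)}\leq C\|P\varphi\|^*_{(1)} .
\]
By \eqref{nf},
\[
\int\zeta h^2\varphi=\int\big(h^2\tilde\varphi+\mathcal BP\psi-D\psi+4(Ph)\nabla h\cdot\nabla\psi\big).
\]
The conclusion follows from \eqref{four} and \eqref{HB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M$ be a large constant, to be fixed in Step 2. As before, $C$ may depend on $M$, $C_0$ may not, and neither depends on $\e$ or $R$.

\emph{Step 1: a fixed point.} Let $\mathcal K$ be the set of real $\xi\in L^2(\R^m\times B_{2R})$, radial in $x$ and extended by zero, such that
\[
[\xi(x,\cdot)]_\infty\leq\e^{3/2}w^p\jr^{1-n},\qquad\|\xi(x,\cdot)\|_{(-1/2)}\leq\e^{3/2}w^p,\qquad\|GF\|_{(-1)}\leq\e^{3/2}
\]
almost everywhere. Here $F=\int\xi Z\,dx$. This set is nonempty and convex. It is closed by Fatou's lemma, Montel's theorem and weak compactness.

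For $\xi\in\mathcal K$ let $\hat h=\e u_1+GF$, and let $\hat\Phi$ be given by \eqref{FPhi}. Let $\tau$ be the largest number in $(0,1]$ such that
\begin{equation}\label{tau}
\tau\sup_{B_{3R}}\jy^{\frac{n-1}2}(|\hat h|+|\nabla\hat h|)\leq M\e .
\end{equation}
Put $h=\tau\hat h$, $\Phi=\tau\hat\Phi$, $v=Zh+\Phi$ and $T\xi=\zeta N(v)$. By Lemmas \ref{ell} and \ref{norms},
\begin{equation}\label{b1}
\sum_{i=0}^2\|\nabla^ih\|_{(-1)}\leq C\e,\qquad\|\Phi(x,\cdot)\|_{(-1/2)}+\|\nabla_y\Phi(x,\cdot)\|_{(-1/2)}\leq C\e^{3/2}w,
\end{equation}
and $|\Phi|\leq C\e^{3/2}w\jy^{1-n}$. Lemma \ref{norms}(iii) then gives, for $r\leq3R$,
\begin{equation}\label{b2}
[h]_\infty\leq C\e\jr^{-\frac{n-1}2},\qquad[\Phi]_\infty\leq C\e^{3/2}w\jr^{1-n},
\end{equation}
and, for $1\leq r\leq3R$,
\begin{equation}\label{b3}
|\Omega h|+|\Delta_Sh|+w^{-1}|\Delta_S\Phi|\leq C\e r^{\frac14-\frac{n-1}2}.
\end{equation}

We check that $T\xi\in\mathcal K$. By \eqref{series}, \eqref{tame} and \eqref{b2},
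\[
[T\xi]_\infty\leq C\e^2w^p\jr^{1-n},\qquad[T\xi]\leq C\e w^p\jr^{-\frac{n-1}2}\big([h]+[\Phi/w]\big).
\]
Together with \eqref{b1}, this gives the first two conditions for small $\e$. If $n\geq3$, it also gives $\|T\xi(x,\cdot)\|_{(0)}\leq C\e^2w^p$, and the third condition follows.

If $n=2$, write $N(v)=\binom p2w^{p-2}Z^2h^2+N_1$. For $r\leq2R$,
\[
[N_1]\leq Cw^p\big(\e^{3/2}\jr^{-1}[h]+\e\jr^{-1/2}[\Phi/w]\big),
\]
so $\|\zeta N_1(x,\cdot)\|_{(0)}\leq C\e^{5/2}w^p$. Since $Ph=-\tau F$, Lemma \ref{quad} applies with $a=C\e$. Hence $\|G\int Z\,T\xi\,dx\|_{(-1)}\leq C\e^2\leq\e^{3/2}$.

The functions $v$ are bounded in $C^1_{\rm loc}$, and $|T\xi|\leq w^p$. So $T(\mathcal K)$ is precompact in $L^2$. If $\xi_i\to\xi$ in $\mathcal K$, then $\hat\Phi_i\to\hat\Phi$ in $L^2$. Also $GF_i\to GF$ weakly, because orthogonality to $\ker P$ passes to weak limits. By elliptic estimates both converge in $C^1_{\rm loc}$. Hence $\tau$ and $T$ are continuous. Schauder's theorem gives a fixed point, and the corresponding $v$ is a classical solution of
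\begin{equation}\label{taueq}
-\Delta_yv+Lv=\tau\zeta N(v).
\end{equation}

\emph{Step 2: $\tau=1$.} Local elliptic estimates give $|\nabla_{x,y}\Phi|\leq C\e^{3/2}w\jy^{1-n}$. They also show that the derivatives of $v$ up to order two are $O(w)$, locally uniformly in $y$. For $1\leq r\leq3R$ define
\[
\mathcal E=\int_{\R^m}\Big(\frac12v_r^2-\frac12vLv+\tau\zeta\mathcal N(v)\Big)dx+\frac{n-1}{2r}hh_r .
\]
Since $\Phi$ is orthogonal to $Z$, \eqref{tau} and \eqref{b2} give
\begin{equation}\label{E}
\mathcal E=\tfrac12(h_r^2+\lambda h^2)+O(\e^2r^{1-n}r^{-1/2}).
\end{equation}
By \eqref{taueq}, the radial derivative of the integral in $\mathcal E$ equals
\[
-\frac{n-1}r\int v_r^2\,dx-\frac1{r^2}\int v_r\Delta_Sv\,dx+\tau\zeta'\int\mathcal N(v)\,dx .
\]
Moreover,
\[
(hh_r)_r=h_r^2-\lambda h^2-\frac{n-1}rhh_r-\frac1{r^2}h\Delta_Sh-\tau hF .
\]
Using \eqref{tau}, \eqref{b2}, \eqref{b3} and $|\zeta'|\leq C/r$, we obtain
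\[
\partial_r\mathcal E=-\frac{n-1}{2r}(h_r^2+\lambda h^2)+O(\e^2r^{1-n}r^{-3/2}).
\]
With \eqref{E}, this says that $|\partial_r(r^{n-1}\mathcal E)|\leq C\e^2r^{-3/2}$. Write $I[h]=r^{n-1}(h_r^2+\lambda h^2)$. For $1\leq r_0\leq r\leq3R$ and $\theta\in S^{n-1}$ we conclude that
\begin{equation}\label{I}
|I[h](r\theta)-I[h](r_0\theta)|\leq C\e^2r_0^{-1/2}.
\end{equation}

Choose $r_0=r_0(M)$ so that the right side is at most $\e^2$. By \eqref{b3} we may also arrange that the tangential part of $\nabla h$ is at most $\e r^{-(n-1)/2}$ for $r_0\leq r\leq3R$. By the definition of $\mathcal K$ and local estimates, for each fixed $\rho$,
\begin{equation}\label{loc}
\|h-\tau\e u_1\|_{C^1(B_\rho)}\leq C(\rho)\e^{3/2}.
\end{equation}
Take $\rho=r_0$. For small $\e$, \eqref{I} and \eqref{loc} show that the left side of \eqref{tau} is at most $C_0\e$. Now fix $M>C_0$. If $\tau<1$, then equality would hold in \eqref{tau}, which is impossible. Hence $\tau=1$.

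\emph{Step 3: conclusion.} Let $R\to\infty$ along a subsequence. We obtain a solution $u_\e=w+v$ of \eqref{eq} for which \eqref{b2}, \eqref{I} and \eqref{loc} hold on all of $\R^n$, with $\tau=1$. Thus $|v|\leq C\e w\jy^{-(n-1)/2}$, and in particular $u_\e>0$. The supremum in \eqref{exp} is at most $C(\rho)\e^{3/2}+C\e\rho^{-1/2}$ for every $\rho$, which is $o(\e)$.

Since $u_1$ is a nonzero finite wave, $I[u_1](r\theta_0)$ has a positive limit as $r\to\infty$ for some $\theta_0$. Use \eqref{I} and \eqref{loc} with $r_0$ large and then $\e$ small. We get $I[h](r\theta_0)\geq c\e^2$ for all $r\geq r_0$. If $\|v(\cdot,y)\|_{L^\infty}$ were $o(r^{-(n-1)/2})$, the same would be true of $h$ and $\Delta h$, and hence of $\nabla h$. This contradiction proves the second part of \eqref{rate}. Lemma \ref{dense} completes the proof.
\end{proof}

\end{document}
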